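# Uniform long-time asymptotics of the Yajima–Oikawa equation across the transition region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yajima–Oikawa equation couples a Schrödinger field to a long wave of unit speed. For generic solitonless Schwartz data, Wang, Yang and Zhu found the leading behavior of the short wave away from the line $x=t$, with error $O(t^{-1}\ln t)$, and left the long wave near this line undetermined. We obtain explicit asymptotics of both components uniformly in $x$. The errors are $t^{-3/2}$ for the short wave and $t^{-2}$ for the long wave, up to powers of $\ln t$, and both exponents are optimal. For $x\ge t$, and for bounded $x-t$, the results hold for every Schwartz datum. On the rest of the line we assume only that there are no moving solitons or spectral singularities. Near $x=t$ the short wave decays like $t^{-3/2}$, and the long wave converges to a profile $n_\infty(x-t)$ with inverse-cube tails and explicit Schrödinger scattering data. The proof expresses the solution exactly through a linear Schrödinger wave in the potential $n_\infty$.

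## 1. Introduction

A packet of short waves interacts strongly with a long wave when its group velocity equals the speed of that wave. The standard integrable model of this resonance is the Yajima–Oikawa (YO) equation [1]
$$
i\phi_t+i\phi_x+\tfrac12\phi_{xx}-n\phi=0,\qquad n_t+n_x+(|\phi|^2)_x=0, \tag{1.1}
$$
with a complex envelope $\phi$ and a real long wave $n$.

Equation (1.1) is a one-way reduction of the Zakharov system [2] and also arises in Benney's theory [3]. Its inverse scattering transform and solitons go back to [1,4], and it is a constrained KP flow [5]. The Cauchy problem is globally well posed in $H^{m+1/2}\times H^m$ for integers $m\geq1$ [6]. Commuting the first equation with powers of $x$ and integrating the second then shows that Schwartz data have global Schwartz solutions.

The long-time analysis of integrable equations began with Zakharov and Manakov [7]. Deift and Zhou made it rigorous by nonlinear steepest descent [8] and carried it to higher orders [9]. Among third-order problems, their method has been applied to the good Boussinesq equation [10] and the Newell equation [11]. For the one-dimensional Zakharov system, Martínez [12] proved local decay results under smallness conditions.

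The closest work to ours is that of Wang, Yang and Zhu [13]. They formulated a Riemann–Hilbert problem for (1.1) and assumed generic behavior at the spectral origin, a positivity condition, and that the spectral function $s_{11}$ has no zeros in the closed upper half-plane. For $x/t$ away from $1$, their Theorem 2.4 gives the leading term of $\phi$ with error $O(t^{-1}\ln t)$, and the bound $n=O(t^{-1}\ln t)$. Their Remark 2.1 notes that the long wave near $x=t$ is beyond that analysis.

We consider (1.1) with data $\phi_0,n_0\in\mathcal S(\mathbb R)$ and improve this theorem in three ways.

- The asymptotics become uniform in $x$, including the transition region.
- We find the leading terms of $n$, and both errors have the optimal power of $t$.
- The genericity and positivity assumptions are removed. For $x\ge t$ and for bounded $x-t$, all spectral assumptions are removed.

We do not treat $x-t\to-\infty$ when moving solitons or spectral singularities are present, and we do not optimize the powers of $\ln t$.

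From now on $\phi$ and $n$ are functions of $y=x-t$ and $t$. They solve
$$
i\phi_t=H\phi,\quad H=-\tfrac12\partial_y^2+n,\qquad n_t=-\sigma(|\phi|^2)_y \tag{1.2}
$$
with $\sigma=1$. The reflection $y\to-y$ gives $\sigma=-1$. We use the Lax pair
$$
-\psi_{yy}+2n\psi+2i\sigma\phi w=\xi^2\psi,\qquad w_y=\bar\phi\psi, \tag{1.3}
$$
$$
\psi_t=-\sigma\phi w,\qquad w_t=\tfrac i2\xi^2w+\tfrac i2(\bar\phi\psi_y-\bar\phi_y\psi). \tag{1.4}
$$

In the Riemann–Hilbert problem, two stationary points meet at the singular spectral origin when $x=t$. We work instead with the Marchenko operator, which is positive and has a time derivative of rank one. Factoring its limit as $t\to\infty$ produces $n_\infty$ and an exact formula for $\phi$. Positivity then gives derivative bounds that are uniform in $y$.

Several tools are borrowed. Triangular factorization comes from Zakharov–Shabat [14] and Gohberg–Krein [15], and its link with the exponential of a Lax operator from Symes [16]. The logarithmic bound for triangular truncation is classical [17]. Integration along rays follows Lindblad–Soffer [18].

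Section 2 states the results. Sections 3 and 4 treat the direct and inverse problems, and Section 5 proves the asymptotic formulas. Appendix A contains linear estimates, and Appendix B solves the model problem.

### 1.1 Notations

- $\langle z\rangle=(1+|z|^2)^{1/2}$, $E=\xi^2/2$, $f^\sharp(\xi)=\overline{f(-\bar\xi)}$, and $\hat f(\xi)=\int fe^{-i\xi y}dy$.
- The letters $y,p,q$ are positions, and $t,s,T$ are times. The symbol $\mathcal D$ denotes any product of dilation fields in space and time, such as $y\partial_y$ and $t\partial_t$.
- $N$ is arbitrarily large. Implicit constants may depend on the data, on $N$ and on the number of derivatives. Exponents in $\ln^Ct$ depend only on the number of derivatives.
- "Rapidly decreasing" includes all derivatives. A *free wave* is a solution of $ig_t=-\frac12g_{yy}$.
- A kernel and its operator have the same name. An *upper triangular* operator $f\mapsto f(y)+\int_y^\infty K(y,q)f(q)dq$ acts on each half-line $(y_0,\infty)$.

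## 2. Main results

### 2.1 Direct scattering and scattering data

Write $\Psi=(\psi,\psi_y,w)$. For $\operatorname{Im}\xi\ge0$, let $\Psi_\pm(y,\xi)$ solve (1.3) with $e^{\mp i\xi y}\Psi_\pm\to(1,\pm i\xi,0)$ as $y\to\pm\infty$. The Hermitian form
$$
Q(\Psi_1,\Psi_2)=\tfrac1{2i}(\psi_{1y}\bar\psi_2-\psi_1\bar\psi_{2y})-\sigma w_1\bar w_2
$$
is independent of $y$ when $\xi_1^2=\bar\xi_2^2$. For $\sigma=1$ and $t=0$, define
$$
\xi a(\xi)=Q(\Psi_+(\xi),\Psi_-(-\bar\xi)), \tag{2.1}
$$
and, for real $\xi$,
$$
\xi b(\xi)=-Q(\Psi_+(\xi),\Psi_-(\xi)),\qquad r_+=\frac1a\int_{\mathbb R}\phi_0\psi_-^\sharp dy,\qquad r_-=\frac1{a^\sharp}\int_{\mathbb R}\phi_0\psi_+^\sharp dy. \tag{2.2}
$$
In the notation of [13], $s_{11}(k)=a^\sharp(2k)$, $r_+(2k)=-4k\overline{r_1(-k)}$ and $r_-(2k)=-s_{21}(k)/(2s_{11}(k))$.

**Assumption 2.1** (No moving solitons or spectral singularities). $a(\xi)\ne0$ for $\operatorname{Re}\xi<0$, $\operatorname{Im}\xi\ge0$.

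This assumption is in force only where stated. It allows imaginary zeros, which are solitons at rest in the frame $y$, and it imposes nothing at $\xi=0$.

**Theorem 2.1.** *Let $\phi_0,n_0\in\mathcal S(\mathbb R)$.*

1. *The function $a$ has no zeros near $0$ and none in $\operatorname{Re}\xi>0$, $\operatorname{Im}\xi\ge0$. Its zeros $i\kappa_j$ on $i(0,\infty)$ are simple and finite in number.*
2. *For some $\epsilon>0$, $r_+$ is smooth and rapidly decreasing on $[-2\epsilon,\infty)$, and $r_+(0)=0$. Under Assumption 2.1 the same holds for $r_-$.*
3. *$|r_+(\xi)|^2<\xi$ for $\xi>0$.*

The proof is in Subsection 3.2. For $v\ge0$ we can therefore define
$$
\nu_\pm(v)=-\frac1{2\pi}\ln\Big(1\mp\frac{|r_\pm(v)|^2}{v}\Big),\qquad
\delta_\pm(\xi)=\exp\Big(-i\int_0^\infty\frac{\nu_\pm(\eta)}{\eta-\xi}d\eta\Big), \tag{2.3}
$$
with boundary values of $\delta_\pm$ taken from above. Then $\nu_\pm(0)=0$, $\nu_\pm'(0)=\pm|r_\pm'(0)|^2/2\pi$ and $|\delta_\pm(0)|=1$.

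### 2.2 The inverse problem

**Theorem 2.2** (Reconstruction from a linear wave). *For all $\phi_0,n_0\in\mathcal S(\mathbb R)$ there are a real $n_\infty\in C^\infty(\mathbb R)$ with*
$$
n_\infty(y)=\frac{|r_+'(0)|^2}{4\pi y^3}+O(y^{-4}\ln y),\qquad y\to+\infty, \tag{2.4}
$$
*and a solution $u$ of $iu_t=-\frac12u_{yy}+n_\infty u$, with the following property. For $y\in\mathbb R$ and $t\ge0$, the operator $U:L^2(t,\infty)\to L^2(y,\infty)$ with kernel $u(p,s)$ is bounded, and*
$$
\phi(y,t)=\big[(1+UU^*)^{-1}u(\cdot,t)\big](y). \tag{2.5}
$$

The proof is in Section 4.

### 2.3 Long-time asymptotics

Set $A_\pm(v)=0$ where $r_\pm(v)=0$. Elsewhere let
$$
A_\pm(v)=\sqrt{v|\nu_\pm(v)|}\,\frac{r_\pm(v)}{|r_\pm(v)|}\,e^{i\vartheta_\pm(v)}, \tag{2.6}
$$
$$
\vartheta_\pm(v)=-\frac\pi4+\nu_\pm(v)\ln(2v)+\arg\Gamma(1+i\nu_\pm(v))+\int_v^\infty\ln\big((\eta-v)^2(\eta+v)\big)\,\nu_\pm'(\eta)\,d\eta .
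$$

**Theorem 2.3** (Uniform asymptotics). *There is an absolute constant $C_0$ with the following property. Let $\phi_0,n_0\in\mathcal S(\mathbb R)$ and $v=|y|/t$. Uniformly for $t\ge2$ and $\pm y\ge0$,*
$$
\phi(y,t)=\frac{A_\pm(v)}{\sqrt t}\,e^{\frac{iy^2}{2t}-i\nu_\pm(v)\ln t}+O\Big(\frac{\ln^{C_0}t}{t^{3/2}\langle v\rangle^N}\Big), \tag{2.7}
$$
$$
n(y,t)=n_\infty(y)\mathbf 1_{v\le1}+\frac{\nu_\pm(v)}t+O\Big(\frac{\ln^{C_0}t}{t^2\langle v\rangle^N}\Big). \tag{2.8}
$$
*The upper sign requires no further hypothesis. The lower sign holds under Assumption 2.1.*

**Theorem 2.4** (Asymptotics along $x=t$). *For all $\phi_0,n_0\in\mathcal S(\mathbb R)$ there is a solution $\phi_\infty$ of $\phi_\infty''=2n_\infty\phi_\infty$ such that, locally uniformly in $y\in\mathbb R$,*
$$
\phi=\frac{\phi_\infty(y)}{t^{3/2}}+O(t^{-2}\ln^Ct),\qquad
n=n_\infty(y)+\frac{(|\phi_\infty|^2)'(y)}{2t^2}+O(t^{-5/2}\ln^Ct).
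$$
*As $y\to+\infty$, $\phi_\infty=c_*(y-\nu_+'(0)\ln y)+O(1)$, where $c_*=(2\pi i)^{-1/2}r_+'(0)\delta_+(0)^3=A_+'(0)$.*

**Theorem 2.5** (The limiting long wave). *Under Assumption 2.1, formula (2.4) also holds as $y\to-\infty$, with $r_-$ and $\ln|y|$ in place of $r_+$ and $\ln y$. The operator $-\partial_y^2+2n_\infty$ has right reflection coefficient*
$$
R(\xi)=-\frac{b(-\xi)}{a(\xi)}\frac{\delta_+(\xi)}{\delta_+(-\xi)},\qquad \xi>0,
$$
*eigenvalues $-\kappa_j^2$, and right norming constants $|\delta_+(i\kappa_j)|^2\|\psi_+(\cdot,i\kappa_j)\|_2^{-2}$. These data determine $n_\infty$.*

Theorems 2.3–2.5 are proved in Section 5.

**Remark 2.1** (Optimality). Suppose $r_+'(0)\neq0$, as holds under the genericity assumption of [13]. At fixed $y>0$, multiply the errors in (2.7) and (2.8) by $t^{3/2}$ and $t^2$. By Theorem 2.4 and its proof, they converge to $-c_*\nu_+'(0)\ln y+O(1)$ and $-\nu_+'(0)^2\ln y+O(1)$ for large $y$. So the powers of $t$ are optimal, and neither formula holds with $C_0=0$.

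**Remark 2.2.** For $x/t>1$, the leading term of (2.7) is $i$ times the one printed in [13, Theorem 2.4]. Our constant agrees with the linear limit $\phi\sim(2\pi it)^{-1/2}e^{iy^2/2t}\hat\phi_0(y/t)$.

## 3. The direct scattering problem

### 3.1 The Jost solutions

The right Jost solution satisfies
$$
\psi_+=e^{i\xi y}+\int_y^\infty\frac{\sin\xi(q-y)}{\xi}(2n\psi_++2i\sigma\phi w_+)\,dq,\qquad w_+=-\int_y^\infty\bar\phi\psi_+dq,
$$
and the left one is analogous. These equations are regular at $\xi=0$. We use the standard Volterra estimates; compare [19] and [13, Section 3].

The functions $e^{\mp i\xi y}\psi_\pm-1$ are smooth for $\operatorname{Im}\xi\ge0$, analytic inside, and have differentiable expansions in powers of $1/\xi$. Each derivative is bounded, uniformly in $\xi$, by a function of $y$ that decreases rapidly at $\pm\infty$ and grows at most polynomially at $\mp\infty$. Hence $\xi a$ is smooth, $a=1+O(1/\xi)$ has bounded derivatives for $|\xi|\ge1$, and the integrals in (2.2) are Schwartz functions of $\xi$.

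By the Paley–Wiener theorem,
$$
\psi_+=(1+K)e^{i\xi y},\qquad K(y,y)=\int_y^\infty n\,dq, \tag{3.1}
$$
with $1+K$ upper triangular. Write $(1+K)^{-1}=1+J$. Both kernels are smooth and rapidly decreasing on each set $y_0\le y\le q$.

### 3.2 Proof of Theorem 2.1

For two solutions of (1.3),
$$
\partial_yQ(\Psi_1,\Psi_2)=\tfrac1{2i}(\bar\xi_2^2-\xi_1^2)\psi_1\bar\psi_2. \tag{3.2}
$$
For $\sigma=1$, the form $Q$ has one positive and two negative squares. Vectors with $Q(\Psi_j,\Psi_j)\geq0$ therefore satisfy
$$
|Q(\Psi_1,\Psi_2)|^2\ge Q(\Psi_1,\Psi_1)\,Q(\Psi_2,\Psi_2),
$$
with equality only if they are proportional.

Take $\Psi_1=\Psi_+(0,\xi)$ and $\Psi_2=\Psi_-(0,-\bar\xi)$. For $\operatorname{Im}\xi>0$ their squares are $\operatorname{Im}(\xi^2)\int_0^\infty|\psi_1|^2$ and $\operatorname{Im}(\xi^2)\int_{-\infty}^0|\psi_2|^2$. For $\xi\ge0$ both squares equal $\xi$. So $a\neq0$ in the open first quadrant, and $|a|\ge1$ on $(0,\infty)$. Moreover,
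$$
\text{if }\xi a(\xi)\text{ vanishes at a point of }i[0,\infty),\text{ then }\Psi_+\text{ and }\Psi_-\text{ are proportional there.} \tag{3.3}
$$
At such a point $i\kappa$ with $\kappa>0$, (3.2) gives $(\xi a)'=\kappa\int\psi_+\bar\psi_-\,dy\ne0$.

If $\xi a$ does not vanish at $0$, then $1/a$ is smooth near $0$ and vanishes there. Otherwise $a$ is smooth near $0$ with $|a(0)|\ge1$, and (3.3) gives $w_\pm(\mp\infty,0)=0$, so both integrals in (2.2) vanish at $0$. This proves statements 1 and 2.

For $\xi>0$, we have $\psi_-(y,-\xi)\sim\bar ae^{i\xi y}+ce^{-i\xi y}$ and $w_-(y,-\xi)\to\overline{ar_+}$ as $y\to+\infty$, for some $c$. Conservation of $Q$ gives $\xi=\xi|a|^2-\xi|c|^2-|ar_+|^2$, which proves statement 3. ∎

Reflection in $y$ changes $\sigma$ to $-1$ and replaces $(a,r_+)$ by $(a^\sharp,r_-)$. It therefore suffices to study right half-lines for both signs. From now on $a,r,\nu,\delta,A$ mean $a,r_+,\nu_+,\delta_+,A_+$ if $\sigma=1$. If $\sigma=-1$, they mean $a^\sharp,r_-,\nu_-,\delta_-,A_-$, and Assumption 2.1 is imposed. In both cases $a\neq0$ for $\operatorname{Re}\xi>0$, $\operatorname{Im}\xi\ge0$.

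### 3.3 Time evolution

Let $\mathcal Rf=\phi\int_y^\infty\bar\phi f$ and $L=2H-2i\sigma\mathcal R$. Then $\mathcal R+\mathcal R^*$ has kernel $\phi(p)\bar\phi(q)$, and $L(1+K)=-(1+K)\partial_y^2$.

Equation (1.2) gives $L_t=-i[H,L]$. By uniqueness of Jost solutions, $\partial_t\psi_+=-i(H-E)\psi_+=\sigma\mathcal R\psi_+$. Thus $\Psi_+$, and likewise $\Psi_-$, satisfies (1.4), and $K_t=\sigma\mathcal R(1+K)$.

On each right half-line define
$$
1+F=(1+J)(1+J^*),\qquad g=(1+J)\phi .
$$
The kernel $F$ is continuous and independent of the half-line. Since $J_t=-\sigma(1+J)\mathcal R$, we have $g_t=-\frac i2(1+J)L\phi=\frac i2g_{yy}$, so $g$ is a free wave. The same identities, together with $L-L^*=-2i\sigma(\mathcal R+\mathcal R^*)$, give
$$
F_t(p,q)=-\sigma g(p)\bar g(q),\qquad(\partial_p^2-\partial_q^2)F=2i\sigma g(p)\bar g(q), \tag{3.4}
$$
the second in the sense of distributions. On $L^2(y,\infty)$ we have $(1+F)^{-1}g=(1+K^*)\phi$. A lower triangular operator preserves the value at the left endpoint, so
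$$
\phi(y,t)=\big[(1+F)^{-1}g\big](y). \tag{3.5}
$$

The wave $g$ need not decay at $-\infty$. On right half-lines, however, it is close to a Schwartz wave. Let $g^\flat$ be the free wave whose Fourier transform at $t=0$ is $r$ times a smooth cutoff, equal to $1$ on $[-\epsilon,\infty)$ and supported in $[-2\epsilon,\infty)$. The free propagator gives
$$
g^\flat(p,s)=s^{-1/2}e^{ip^2/2s}\gamma(p/s,1/s),\qquad\gamma(\eta,\tau)=(2\pi i)^{-1/2}\int e^{-i\eta q+i\tau q^2/2}g^\flat(q,0)\,dq. \tag{3.6}
$$
Here $\gamma$ is smooth, is Schwartz in $\eta$, and satisfies $\gamma(0,0)=0$.

**Proposition 3.1.** *For every $y_0$, the difference $h=g-g^\flat$ is rapidly decreasing on $[y_0,\infty)\times[0,\infty)$.*

*Proof.* **Step 1: the Laplace transform of $g$.** Solve $\mathcal V_t=\sigma\mathcal R\mathcal V$, $\mathcal V(0)=1$, in the bounded operators on $L^2(\mathbb R)$. Then $\tilde\phi=\mathcal V^{-1}\phi$ is $C^1$ in $t$ with values in $L^2(\mathbb R)$. On half-lines it equals $(1+K(0))g(t)$, so $i\tilde\phi_t=\frac12L(0)\tilde\phi$. Hence, for large $\operatorname{Im}E$,
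$$
\int_0^\infty e^{iEt}\tilde\phi\,dt=-2i(L(0)-\xi^2)^{-1}\phi_0 .
$$
At $t=0$ put
$$
X=\psi_+^\sharp w_-^\sharp-\psi_-^\sharp w_+^\sharp,\qquad Y=\psi_{+y}^\sharp\psi_-^\sharp-\psi_{-y}^\sharp\psi_+^\sharp .
$$
Differentiation gives $-X''+2n_0X+\phi_0Y=\xi^2X$ and $Y'=2i\sigma\bar\phi_0X$. By (2.1), $Y(+\infty)=2i\xi a$. Thus $(L(0)-\xi^2)X=-2i\xi a\phi_0$, and $X\in L^2$ for $\operatorname{Im}\xi>0$. It follows that
$$
\tilde g(p,\xi):=\int_0^\infty e^{iEt}g(p,t)\,dt=(1+J(0))\frac{X}{\xi a}.
$$
By (3.3), $X$ vanishes at the zeros of $\xi a$ on $i[0,\infty)$, all of which are simple. So $\tilde g$ extends smoothly to the closed first quadrant and to a half-disc about $0$, and is analytic inside. Also $\partial_p^l\partial_\xi^j\tilde g=O(\langle\xi\rangle^l)$ there, locally uniformly in $p$.

The transform of $g^\flat$ is $\xi^{-1}\int e^{i\xi|p-q|}g^\flat(q,0)dq$. It has the same properties because $r(0)=0$.

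**Step 2: local decay of $h$.** For real $\xi>-\epsilon$, $\xi\ne0$, both transforms equal $re^{i\xi p}/\xi+o(1)$ as $p\to+\infty$. Their difference solves $\tilde h_{pp}+\xi^2\tilde h=2ih(p,0)$, so
$$
\tilde h(p,\xi)=2i\int_p^\infty\frac{\sin\xi(q-p)}{\xi}h(q,0)\,dq. \tag{3.7}
$$
The Taylor series of $\tilde h$ at $\xi=0$ is therefore even. Hence $\tilde h$ is a smooth function of $E$ on $\operatorname{Im}E\ge0$, with $\partial_p^l\partial_E^j\tilde h=O(\langle\xi\rangle^{l-j})$. Invert the transform of $t^j\partial_p^lh$ along the real $E$-axis for large $j$. This shows that $h$ decreases rapidly in $t$, locally uniformly in $p$.

**Step 3: decay on the half-line.** Let $\chi$ be smooth, equal to $1$ for $p\ge y_0$ and to $0$ for $p\le y_0-1$. Then $\chi h$ solves the free equation with a rapidly decreasing source. By Duhamel's formula it differs from a Schwartz free wave $h_1$ by a rapidly decreasing function. Integrating the time derivative of $e^{iEt}\int_p^\infty he^{-i\xi q}dq$ gives, for $\xi>0$ and every $p\geq y_0$,
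$$
\hat h_1(\xi,0)=\int_p^\infty h(q,0)e^{-i\xi q}dq-\tfrac i2e^{-i\xi p}(\tilde h_p+i\xi\tilde h)(p,\xi).
$$
Let $p\to\infty$ and use (3.7). Then $\hat h_1=0$ on $[0,\infty)$. In formula (3.6) for $h_1$, the function $\gamma$ thus vanishes to infinite order on $\eta\ge0$, $\tau=0$. So $h_1$ is rapidly decreasing for $p\ge y_0$, $t\ge0$. ∎

## 4. The inverse scattering problem

### 4.1 The Marchenko operator at $t=\infty$

Let $\mathcal A$ consist of the smooth functions on $[0,\infty)$ with $|f^{(j)}|\lesssim\langle z\rangle^{-2-j}$ for all $j$. We write $\operatorname{tail}f=c$ if $f=cz^{-2}+O(z^{-3}\ln z)$. Splitting the convolution integral smoothly at $z/2$ shows that $\mathcal A$ is closed under convolution, and that
$$
\operatorname{tail}(f_1*f_2)=\operatorname{tail}f_1\int f_2+\operatorname{tail}f_2\int f_1. \tag{4.1}
$$
The corresponding norms are submultiplicative up to constants, so the convolution exponential $\exp_*$ is defined.

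The function $\ell(z)=\int_0^\infty\nu(\eta)e^{-i\eta z}d\eta$ lies in $\mathcal A$ and has tail $-\nu'(0)$. Put $1+d=\exp_*\ell$. Then
$$
\delta(\xi)=1+\int_0^\infty d(z)e^{i\xi z}dz,\qquad\operatorname{tail}d=-\delta(0)\nu'(0). \tag{4.2}
$$
The operator $\Delta f(p)=f(p)+\int_0^\infty d(z)f(p+z)dz$ is upper triangular, and so is its inverse.

By Lemmas A.1 and A.2 with $k=d=0$, the kernel $g(p,s)$ defines a bounded operator $L^2(0,\infty)\to L^2(y_0,\infty)$. Also $g=O(s^{-3/2})$ locally in $p$. Hence, strongly and locally uniformly,
$$
F(t)\to F_\infty(p,q):=F(p,q;0)-\sigma\int_0^\infty g(p,s)\bar g(q,s)\,ds .
$$

**Lemma 4.1.** *We have $F_\infty(p,q)=\Omega(p+q)-\sigma W_0(p-q)$, where*
$$
W_0(z)=\frac1{2\pi}\int_0^\infty\frac{|r(\eta)|^2}{\eta}e^{i\eta z}d\eta .
$$
*The function $\Omega$ is real and smooth, and $\partial_z^j(\Omega+\nu'(0)z^{-2})=O(z^{-3-j})$ as $z\to+\infty$.*

*Proof.* By (3.4), $F_\infty$ solves the wave equation, so it is a function of $p+q$ plus a function of $p-q$. Use (3.6), the substitution $s=q/\eta$ and dominated convergence. They give $F_\infty(q+z,q)\to-\sigma W_0(z)$ as $q\to\infty$. This proves the decomposition, and $\Omega$ is real because $F_\infty(p,p)$ is.

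Fix $p$. Up to a function that decreases rapidly in $s$, $g(p,s)=s^{-3/2}f(1/s)$ with $f\in C_c^\infty[0,1)$. So, up to a smooth rapidly decreasing function of $q>p$, $F_\infty(p,q)$ equals, for large $q$,
$$
-\frac\sigma q\int_0^\infty e^{-iq\eta/2}f(\eta/q)\,\overline{\gamma(\eta,\eta/q)}\,d\eta .
$$
The amplitude vanishes at $\eta=0$, so two integrations by parts give $O(q^{-3})$. The same bound holds after applying $(q\partial_q)^j$, because $q\partial_q$ and $\eta\partial_\eta$ agree on the exponential. Finally, $\sigma W_0(z)=-\nu'(0)z^{-2}+O(|z|^{-3})$, and this expansion can be differentiated. Since $p$ is arbitrary, $\Omega$ is smooth on $\mathbb R$. ∎

The symbol of $1-\sigma W_0$ is $1-\sigma\xi^{-1}|r|^2\mathbf 1_{\xi>0}=|\delta(\xi)|^{-2}$. Therefore
$$
\Delta(1+F_\infty)\Delta^*=1+\Omega_\infty,
$$
where $\Omega_\infty$ has a real Hankel kernel $\Omega_\infty(p+q)$. Since $|\delta(0)|=1$ and $d\in\mathcal A$,
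$$
\partial_z^j\big(\Omega_\infty(z)+\nu'(0)z^{-2}\big)=O(z^{-3-j}\ln z). \tag{4.3}
$$

**Lemma 4.2** (Vanishing lemma). *The operator $1+\Omega_\infty$ is positive and invertible on every $L^2(y,\infty)$.*

*Proof.* It is nonnegative because $1+F(t)>0$, and $\Omega_\infty$ is compact by (4.3). Suppose $f\neq0$ is a null vector, extended by zero. Nonnegativity on all larger half-lines gives $(1+\Omega_\infty)f=0$ on $\mathbb R$. By the Hankel structure, $f(\cdot+c)+f(\cdot-c)$ is also a null vector for each $0<c<1$. These functions are linearly independent in $L^2(y-1,\infty)$, since their supports have different left endpoints. This contradicts compactness. ∎

### 4.2 Construction of $n_\infty$

By Lemma 4.2, the Marchenko equation
$$
B(y,z)+\Omega_\infty(2y+z)+\int_0^\infty B(y,z')\Omega_\infty(2y+z+z')\,dz'=0 \tag{4.4}
$$
has a unique solution, which is real and smooth. Put
$$
(1+B)f(y)=f(y)+\int_0^\infty B(y,z)f(y+z)dz,\qquad n_\infty=-\partial_yB(y,0).
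$$
By the classical theory [14,20], $1+B$ is invertible, satisfies $(1+B)(1+\Omega_\infty)(1+B^*)=1$, and intertwines $-\partial_y^2$ with $-\partial_y^2+2n_\infty$.

For $y\ge1$, differentiating (4.4) gives $\|\partial_y^lB(y,\cdot)\|_2\lesssim y^{-3/2-l}$. Substituting this into (4.4) gives $\|\partial_y^lB(y,\cdot)\|_1\lesssim y^{-1-l}$. A second substitution gives
$$
|\partial_y^l\partial_z^jB|\lesssim y^{-l}(y+z)^{-2-j}.
$$
Hence $n_\infty=2\Omega_\infty'(2y)+O(y^{-4})=\nu'(0)/(2y^3)+O(y^{-4}\ln y)$, which is (2.4).

Let $V=(1+B)\Delta$, so that $V(1+F_\infty)V^*=1$. Explicitly,
$$
Vf(y)=f(y)+\int_0^\infty k(y,z)f(y+z)dz,\qquad k=B+d+B*d .
$$
For $y\ge1$,
$$
|(y\partial_y)^l(z\partial_z)^jk|+|d|\lesssim\langle z\rangle^{-2},\qquad\int_0^\infty|(y\partial_y)^l(k-d)|\,dz\lesssim y^{-1}. \tag{4.5}
$$
With $f_0=1+\int_0^\infty B\,dz$, (4.3) and (4.4) give $B=\nu'(0)f_0z^{-2}+O(\langle y\rangle z^{-3}\ln z)$. By (4.1) and (4.2), the tail of $k$ is $\nu'(0)f_0\delta(0)-\delta(0)\nu'(0)f_0=0$. Thus
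$$
k(y,z)=O(\langle y\rangle z^{-3}\ln z),\qquad y\ge y_0,\ z\ge2. \tag{4.6}
$$

### 4.3 Proof of Theorem 2.2

Set $u=Vg$. By the intertwining property it solves the stated Schrödinger equation. The operator $U$ is bounded because $V$ and the operator with kernel $g$ are. By (3.4),
$$
V(1+F(t))V^*=1+\sigma UU^* .
$$
Since $V^*$ is lower triangular, (3.5) becomes
$$
\phi(y,t)=\big[(1+\sigma UU^*)^{-1}u(\cdot,t)\big](y). \tag{4.7}
$$
For $\sigma=1$ this is (2.5). ∎

We record three consequences.

First, $1+\sigma UU^*\ge c>0$ uniformly for $y\ge y_0$ and $t\ge0$. For $\sigma=-1$ this follows from $F(t)\ge F(0)$. The same lower bound holds for $1+\sigma U^*U$.

Second, $(1+\sigma UU^*)^{-1}=1-\sigma U(1+\sigma U^*U)^{-1}U^*$ turns (4.7) into a formula on $L^2(t,\infty)$:
$$
\phi(y,t)=\big[(1+\sigma G)^{-1}u(y,\cdot)\big](t),\qquad G(s,s')=\int_y^\infty u(p,s)\bar u(p,s')\,dp. \tag{4.8}
$$

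Third, the rows of $K(t)$ and of $V-1$ solve the Marchenko equations for $F(t)$ and $F_\infty$. The rows of $F(t)$ converge boundedly in $L^2$, and the inverses of $1+F(t)$ are uniformly bounded and converge strongly. Therefore
$$
K(y,y+\cdot\,;t)\to k(y,\cdot)\ \text{ in }L^2(0,\infty),\qquad K(y,y;t)\to k(y,0), \tag{4.9}
$$
with $L^2$ norms bounded uniformly in $y\ge y_0$ and $t$.

## 5. The long-time asymptotic analysis

Write $v=y/t$ and
$$
u=t^{-1/2}e^{iy^2/2t}\beta,\qquad\phi=t^{-1/2}e^{iy^2/2t}\Phi .
$$
By (4.5), Lemma A.1 applies to $\beta$.

### 5.1 Uniform bounds for the amplitude

**Proposition 5.1.** *For $y\ge1$ and $t\ge2$,*
$$
|\mathcal D\Phi|\lesssim v\langle v\rangle^{-N}\ln^Ct, \tag{5.1}
$$
$$
|\mathcal D(y\partial_y-1)\Phi|\lesssim(v^2+t^{-1})\ln^Ct\qquad(v\le1). \tag{5.2}
$$

*Proof.* **Step 1: fixed coordinates.** Regard $y\ge1$ and $T\ge2$ as parameters, and let $v=y/T$. For $p>y$ and $s>T$ put
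$$
\omega=\frac{p^2-y^2}{2T}\in(0,\infty),\qquad z=1-\frac Ts\in(0,1).
$$
Then $p^2/2s=y^2/2s+\omega-\omega z$. After a unitary change of variables that removes the first two phases, $U$ has kernel
$$
e^{-i\omega z}m(\omega,z),\qquad m=(s/p)^{1/2}\beta(p,s), \tag{5.3}
$$
and $G=\overline{U^*U}$. At fixed $(\omega,z)$,
$$
y\partial_y=(y/p)^2p\partial_p,\qquad T\partial_T=s\partial_s+\tfrac12\big(1-(y/p)^2\big)p\partial_p .
$$
So Lemma A.2 applies to all parameter derivatives of $U$. If a derivative $y\partial_y$ occurs, the part $p\sim P$ of $G$ has norm $\lesssim(y/P)^2(P/T)\ln^2T$. Summing over dyadic $P\ge y$, we obtain
$$
\|\mathcal DG\|\lesssim1,\qquad\|\mathcal D\,y\partial_yG\|\lesssim v\ln^2T. \tag{5.4}
$$

**Step 2: the triangular factor.** Let $G_z$ be the compression of $G$ to $(z,1)$. Define $\Lambda:L^2(0,1)\to L^2(0,\frac12)$ by $\Lambda f(z)=[(1+\sigma G_z)^{-1}f](z)$. By Lemma A.3, $\Lambda$ is uniformly bounded, and
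$$
(1+\sigma G_z)^{-1}=\Lambda^*\mathbf 1_{(z,1/2)}\Lambda+(1+\sigma G_{1/2})^{-1},
$$
with the inverses extended by zero. Let $\partial$ be $y\partial_y$ or $T\partial_T$, and let $\mathcal T$ restrict a kernel to $z'>z$. Differentiating the inverse in the definition of $\Lambda$ gives
$$
\partial\Lambda=-\sigma\,\mathcal T[\Lambda(\partial G)\Lambda^*]\,\Lambda-\sigma\Lambda(\partial G)(1+\sigma G_{1/2})^{-1}. \tag{5.5}
$$

For $z\le\frac12$ we have $\|\mathcal Dm(\cdot,z)\|_2^2\lesssim T$. So $\mathcal DG$ is $O(T)$ on $[0,\frac12]^2$, and its rows with $z\le\frac12$ have norm $O(\sqrt T)$. The rows of $\Lambda-1$ are $-\sigma G(z,\cdot)(1+\sigma G_z)^{-1}$, so they and their derivatives have the same bound. Hence $X=\mathcal D[\Lambda(\partial G)\Lambda^*]$ has kernel $O(T)$, and (A.5) gives $\|\mathcal TX\|\lesssim\|X\|\ln T+T^{-1}$.

Now use (5.4), (5.5) and induction on the number of derivatives. Since $T^{-1}\le v$,
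$$
\|\mathcal D\Lambda\|\lesssim\ln^CT,\qquad\|\mathcal D\,y\partial_y\Lambda\|\lesssim v\ln^CT. \tag{5.6}
$$

**Step 3: conclusion.** By (4.8), for $s\in(T,2T)$,
$$
(s/T)^{1/2}\Phi(y,s)=\Lambda f,\qquad f=(s/T)^{1/2}\beta(y,s),
$$
and $\|f\|_2^2=\int_T^\infty|\beta|^2ds/s$. Lemma A.1 gives $\|\mathcal Df\|_2\lesssim\min(v,1)\ln T$. For $v\le1$ it also gives $\|\mathcal D(y\partial_y-1)f\|_2\lesssim(v^2+T^{-1})\ln T$. Combine these with (5.6) and
$$
(y\partial_y-1)\Lambda f=\Lambda(y\partial_y-1)f+(y\partial_y\Lambda)f .
$$
This proves (5.1) and (5.2) for $v\le1$ in the norm of $L^2(0,\frac12)$.

For $v\ge1$, note that $\Lambda(1+\sigma G)$ annihilates functions supported in $(\frac12,1)$. Thus
$$
\Lambda f=\Lambda\,\mathbf 1_{(0,1/2)}\big(f-\sigma G(1+\sigma G_{1/2})^{-1}f\big).
$$
By Lemmas A.1 and A.2, $\mathbf 1_{(0,1/2)}\mathcal Df$ and $\mathbf 1_{(0,1/2)}\mathcal DG$ have norm $O(v^{-N})$. This gives (5.1) in $L^2$ for $v\ge1$.

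Finally, $T\partial_T$ acts on $\Phi(y,s)$ as $(1-z)\partial_z$. Sobolev's inequality therefore gives the pointwise bounds. ∎

Our hypotheses are invariant under translation. Applying (5.1) to translates gives, locally uniformly in $y\in\mathbb R$,
$$
|\partial_y^l(t\partial_t)^j\phi|\lesssim t^{-3/2}\ln^Ct,\qquad n-n_\infty=O(t^{-2}\ln^Ct). \tag{5.7}
$$
For the second bound, integrate $n_t=-\sigma(|\phi|^2)_y$. The limit of $n$ is $n_\infty$ by (3.1) and (4.9).

### 5.2 The limit along a ray

**Proposition 5.2.** *For fixed $v>0$ and $y=vt$, as $t\to\infty$,*
$$
\int_{vt}^\infty|\phi(p,t)|^2dp\to\sigma\int_v^\infty\eta\nu(\eta)\,d\eta .
$$
*If $r(v)\ne0$, then also $t^{i\nu(v)}\Phi\to A(v)$.*

The proof is in Appendix B. No rate or uniformity is needed there, since Proposition 5.1 supplies both.

### 5.3 Proof of Theorem 2.3

Regard $\Phi$ as a function of $(v,t)$, and put $P=|\Phi|^2$. Equation (1.2) gives
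$$
i\Phi_t+\frac{\Phi_{vv}}{2t^2}=n\Phi,\qquad P_t=-t^{-2}\operatorname{Im}(\bar\Phi\Phi_{vv}). \tag{5.8}
$$

**The modulus for $y\ge\sqrt t$.** A ray that enters this region stays in it. Here $t^{-1}\le v^2$, and $v^2\Phi_{vv}=v\partial_v(v\partial_v-1)\Phi$. So Proposition 5.1 gives
$$
v^{-1}|\Phi|+|\Phi_v|+|\Phi_{vv}|+v|\Phi_{vvv}|\lesssim\langle v\rangle^{-N}\ln^Ct. \tag{5.9}
$$
By (5.8), $P$ converges in $C^1_{\rm loc}(0,\infty)$. Its limit is $P_\infty=\sigma v\nu(v)$ by Proposition 5.2, and
$$
v^{-1}|P-P_\infty|+|P_v-P_\infty'|\lesssim\langle v\rangle^{-N}t^{-1}\ln^Ct. \tag{5.10}
$$

**The modulus for $1\le y\le\sqrt t$.** Here (5.2) gives $\partial_v(\Phi/v)=O(v^{-2}t^{-1}\ln^Ct)$. Integrate from $v=t^{-1/2}$, and put $c(t)=\sqrt t\,\Phi(t^{-1/2},t)$. Then
$$
\Phi=c(t)v+O(t^{-1}\ln^Ct),\qquad\Phi_v=c(t)+O(y^{-1}\ln^Ct). \tag{5.11}
$$
By (5.10), $|c(t)|^2=\sigma\nu'(0)+O(t^{-1/2}\ln^Ct)$. Hence
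$$
P_v=2|c(t)|^2v+O(t^{-1}\ln^Ct)=P_\infty'+O(t^{-1}\ln^Ct).
$$
So the bound for $P_v$ in (5.10) holds for all $y\ge1$.

**The long wave.** For $y\ge1$, integration at fixed $y$ gives
$$
n(y,t)-n_\infty(y)=\sigma\int_t^\infty P_v(y/s,s)\frac{ds}{s^2}=\frac{\sigma P_\infty(v)}{y}+O(t^{-2}\ln^Ct), \tag{5.12}
$$
and $\sigma P_\infty(v)/y=\nu(v)/t$. For $v>1$, integrate over $[2,t]$ instead. Both $n(y,2)$ and $P_\infty(y/2)$ decrease rapidly, and $\int_2^ts^{-3}(s/y)^Nds\lesssim t^{-2}v^{-N}$. This proves (2.8) for $y\ge1$.

**The short wave.** For $y\ge\sqrt t$ we have $v|n_\infty(y)|\lesssim vy^{-3}\le t^{-2}$. By (5.8), (5.9) and (5.12),
$$
|\partial_t(t^{i\nu(v)}\Phi)|\lesssim\langle v\rangle^{-N}t^{-2}\ln^Ct .
$$
The limit of $t^{i\nu}\Phi$ is $A(v)$, by Proposition 5.2 if $r(v)\ne0$ and by $P_\infty(v)=0$ otherwise. This proves (2.7) for $y\ge\sqrt t$.

As $v\to0$, (2.6) gives $A(v)=A'(0)v+O(v^2|\ln v|)$. Thus $At^{-i\nu}=A'(0)v+O(t^{-1}\ln t)$ for $1\le y\le\sqrt t$. Matching at $y=\sqrt t$ gives $c(t)=A'(0)+O(t^{-1/2}\ln^Ct)$, and (5.11) proves (2.7) in this range.

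For $0\le y\le1$, both formulas follow from (5.7). Only a fixed number of derivatives was used, so $C_0$ is absolute. ∎

### 5.4 Proof of Theorem 2.4

Let $\sigma=1$ and let $y$ range over a compact set. Put $g_\infty(p)=\gamma_\eta(0,0)p+\gamma_\tau(0,0)$. By (3.6) and Proposition 3.1, for $z\ge0$,
$$
t^{3/2}g(y+z,t)=g_\infty(y+z)+O\big(\langle z\rangle\min(1,\langle z\rangle^2/t)\big).
$$
With (4.6), this gives
$$
u(y,t)=t^{-3/2}(Vg_\infty)(y)+O(t^{-2}\ln t). \tag{5.13}
$$
Also $u_y=O(t^{-3/2}\ln t)$, by (A.1) applied to a translate.

The Schrödinger equation for $u$ gives
$$
(\partial_s+\partial_{s'})G(s,s')=\tfrac i2\big(u(y,s)\bar u_y(y,s')-u_y(y,s)\bar u(y,s')\big).
$$
By Lemma A.1 and dominated convergence in $\eta=p/\tau$,
$$
\lim_{\tau\to\infty}G(s+\tau,s'+\tau)=W(s-s'):=\frac1{2\pi}\int_0^\infty\big(e^{2\pi\nu(\sqrt{2E})}-1\big)e^{-iE(s-s')}dE .
$$
Integrating in $\tau$ shows that $|G-W|\lesssim s^{-1/2}s'^{-3/2}\ln s\ln s'$.

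The function $\Pi=(1+G)^{-1}u(y,\cdot)$ has norm $O(t^{-1})$ in $L^2(t,\infty)$. Hence $(1+W)\Pi=u(y,\cdot)+O(t^{-5/2}\ln^2t)$ uniformly on $[t,\infty)$.

To invert $1+W$, let
$$
\ell_1(\tau)=\int_0^\infty\nu(\sqrt{2E})e^{iE\tau}dE,\qquad 1+d_1=\exp_*(-\ell_1).
$$
Both $\ell_1$ and $d_1$ are $O(\langle\tau\rangle^{-3/2})$. The invertible upper triangular operator $\Delta_1f(s)=f(s)+\int_0^\infty d_1(\tau)f(s+\tau)d\tau$ satisfies $(1+W)^{-1}=\Delta_1^*\Delta_1$. Moreover,
$$
1+\int_0^\infty d_1\,d\tau=\exp\Big(-i\int_0^\infty\nu(\sqrt{2E})\frac{dE}E\Big)=\delta(0)^2 .
$$
By (4.8) and (5.13),
$$
\phi(y,t)=\Pi(t)=[\Delta_1u(y,\cdot)](t)+O(t^{-5/2}\ln^2t)=t^{-3/2}\phi_\infty(y)+O(t^{-2}\ln t),
$$
where $\phi_\infty=\delta(0)^2Vg_\infty$.

By (1.2) and (5.7), $\phi_{yy}-2n_\infty\phi=O(t^{-5/2}\ln^Ct)$. So $\phi_\infty''=2n_\infty\phi_\infty$, and the expansion of $\phi$ can be differentiated in $y$. Integrating $n_t=-(|\phi|^2)_y$ gives the expansion of $n$.

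As $y\to+\infty$, (4.5) and (4.6) give $1+\int k\,dz=\delta(0)+O(1/y)$ and $\int z|k|\,dz=O(\ln y)$. Thus $\phi_\infty=c_*y+O(\ln y)$. By (2.4), $\phi_\infty''=c_*\nu'(0)y^{-2}+O(y^{-3}\ln y)$. Integrating twice gives the last assertion. ∎

### 5.5 Proof of Theorem 2.5

By (5.7), the constructions for $\sigma=\pm1$ give the same $n_\infty$ after reflection. This gives the left tail. So $n_\infty$ has a finite first moment, and it is determined by its reflection coefficient, eigenvalues and norming constants [20].

Let $f_\pm$ be the Jost solutions of $-f''+2n_\infty f=\xi^2f$. For real $\xi\neq0$ write $f_+=a_\infty\bar f_-+b_\infty f_-$, so that $R(\xi)=-b_\infty(-\xi)/a_\infty(\xi)$.

Let $\operatorname{Im}\xi>0$. By (4.9), $\psi_\pm\to\delta_\pm f_\pm$ as $t\to\infty$, pointwise and in $L^2$ on the corresponding half-lines. Also $w_\pm\to0$, because $\|\phi\|_\infty\to0$. By (1.3) the $y$-derivatives converge as well. Equations (1.4) preserve the forms that define $a$ and $b$. Therefore
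$$
a=\delta_+\delta_-^\sharp a_\infty,
$$
which identifies the eigenvalues.

Now let $\operatorname{Re}\xi<0<\operatorname{Im}\xi$, so that $\operatorname{Im}E<0$. At $y=0$, (1.4) and the boundedness of $w_\pm$ give
$$
w_\pm(t)=-\tfrac i2\int_t^\infty e^{iE(t-s)}(\bar\phi\psi_{\pm y}-\bar\phi_y\psi_\pm)\,ds .
$$
The exponential has modulus at most $1$. Combine this with $\psi_t=-\phi w$, $\psi_{yt}=-\phi_yw-|\phi|^2\psi$ and (5.7). For some fixed large $T$ we get
$$
|\Psi_\pm(t)-\Psi_\pm(\infty)|\lesssim t^{-1/3}|\Psi_\pm(T)|,\qquad t\ge T,
$$
uniformly in $\xi$. The convergence therefore extends to $\xi<0$, where it gives $b=\delta_+\bar\delta_-b_\infty$. Together with the formula for $a$, this yields $R$.

At $\xi=i\kappa_j$, the solutions $\Psi_\pm$ are proportional, with a factor independent of $t$. So $\psi_+\to\delta_+f_+$ in $L^2(\mathbb R)$. Also $\partial_t\|\psi_+\|_2^2=-\int(|w_+|^2)_y\,dy=0$. This gives the stated values of the norming constants $\|f_+(\cdot,i\kappa_j)\|_2^{-2}$. ∎

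## Appendix A. Linear estimates

**Lemma A.1.** *Let $k,d$ satisfy (4.5), and let $\delta(\xi)=1+\int_0^\infty de^{i\xi z}dz$. Define $\beta$ by*
$$
s^{-1/2}e^{ip^2/2s}\beta(p,s)=g(p,s)+\int_0^\infty k(p,z)g(p+z,s)\,dz .
$$
*Then, for $p,s\ge1$ and $\eta=p/s$,*
$$
|\mathcal D\beta|\lesssim\eta(1+|\ln\eta|)\langle\eta\rangle^{-N}, \tag{A.1}
$$
$$
|\mathcal D(p\partial_p-1)\beta|\lesssim(\eta^2+s^{-1})\ln(2s)\qquad(\eta\le1), \tag{A.2}
$$
$$
\beta=(2\pi i)^{-1/2}r(\eta)\delta(\eta)+O(s^{-1/2}). \tag{A.3}
$$

*Proof.* By Proposition 3.1 we may replace $g$ by $g^\flat$. With $\theta=(2pz+z^2)/2s$ and $\gamma_z=\gamma(\eta+z/s,1/s)$,
$$
\beta=\gamma_0+\int_0^\infty e^{i\theta}k\gamma_z\,dz .
$$
To differentiate, take $\theta$ as the integration variable. At fixed $\theta$, the two dilation fields become
$$
p\partial_p-\frac p{p+z}z\partial_z,\qquad s\partial_s+\frac{2p+z}{2(p+z)}z\partial_z .
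$$
Their coefficients, and the logarithmic derivatives of the Jacobian, are bounded with all their dilation derivatives. So it suffices to bound amplitudes together with their derivatives under $p\partial_p$, $s\partial_s$ and $z\partial_z$.

In this sense $|\gamma_z|\lesssim\min(1,\eta\langle z\rangle)\langle\eta\rangle^{-N}$, because $\gamma(0,0)=0$ and $1/s\le\eta$. Integration against $\langle z\rangle^{-2}$ proves (A.1).

For (A.2), put $c=\gamma_\eta(0,0)$ and write
$$
\beta-c\delta(0)\eta=(\gamma_0-c\eta)+\int e^{i\theta}k(\gamma_z-c\eta)\,dz+c\eta\int(e^{i\theta}-1)k\,dz+c\eta\int(k-d)\,dz .
$$
We have $|\gamma_z-c\eta|\lesssim\eta^2+\min(1,\langle z\rangle/s)$, with derivatives, and $|e^{i\theta}-1|\lesssim\min(1,\eta z+z^2/s)$. So each term, with its derivatives, is $O((\eta^2+s^{-1})\ln 2s)$. Since $(p\partial_p-1)\eta=0$, (A.2) follows.

For (A.3), successively replace $\gamma_z$ by $\gamma(\eta,0)$, $\theta$ by $\eta z$, and $k$ by $d$. The errors are $O(s^{-1}\ln2s)$, $O(s^{-1/2})$ and $O(\eta/p)=O(s^{-1})$. ∎

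**Lemma A.2.** *Suppose $\beta$ satisfies (A.1) for $p\ge y\ge1$ and $s\ge T\ge2$. Then the kernel $s^{-1/2}e^{ip^2/2s}\beta$ defines an operator bounded uniformly in $y$ and $T$. Its part $P\le p\le2P$ has norm $\lesssim(P/T)^{1/2}\ln T$. Its part $s\le2T$ has norm $\lesssim\langle y/T\rangle^{-N}$.*

*Proof.* In the variables $\alpha=p^2/2$ and $\tau=1/s$, the kernel is $e^{i\alpha\tau}(s/p)^{1/2}\beta$. Consider a dyadic block $p\sim P$, $s\sim S$. The fundamental theorem of calculus in both variables writes the amplitude there as a superposition of indicators of rectangles. By Plancherel's theorem and (A.1), the block has norm
$$
\lesssim(P/S)^{1/2}\big(1+|\ln(P/S)|\big)\langle P/S\rangle^{-N}.
$$
Schur's test over the blocks gives all three claims. ∎

For the kernels $g$ and $u$, the remaining parts $y_0\le p\le1$ and $0\le s\le2$ are Hilbert–Schmidt.

**Lemma A.3** (Krein's identity; see [15]). *Let $G$ be a bounded self-adjoint operator on $L^2$ of an interval, with $1+G\ge c>0$. Suppose its kernel is continuous and its rows are continuous in $L^2$. Let $G_z$ be its compression to the right of $z$, and let $\Lambda f(z)=[(1+G_z)^{-1}f](z)$. Then*
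$$
\int_{z_1}^{z_2}|\Lambda f|^2dz=\langle(1+G_{z_1})^{-1}f,f\rangle-\langle(1+G_{z_2})^{-1}f,f\rangle. \tag{A.4}
$$

*Proof.* By density, take $f$ continuous. Let $z_2-z_1=\varepsilon$ be small. By the Schur complement formula, the right side is $\langle S^{-1}f_1,f_1\rangle$ in $L^2(z_1,z_2)$. Here $S=1+O(\varepsilon)$ and $f_1=f-G(1+G_{z_2})^{-1}f=\Lambda f(z_2)+o(1)$. Sum over a partition and let its mesh tend to zero. ∎

Finally, let $X$ be a kernel on an interval of length at most $1$. For every integer $M\geq1$,
$$
\|\mathcal TX\|\le M\|X\|+2^{-M}\sup|X|. \tag{A.5}
$$
To see this, bisect the interval $M$ times. The rectangles above the diagonal at each level form an operator of norm at most $\|X\|$. What remains lies in diagonal squares of side at most $2^{-M}$.

## Appendix B. The model problem

We prove Proposition 5.2. Fix $v>0$, put $y=vt$, and write $\nu=\nu(v)$. Constants may now depend on $v$. Use (5.3) with $T=t$ and replace $\omega$ by $t\omega$. Then
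$$
U(\omega,z)=\sqrt t\,e^{-it\omega z}m(\omega,z),\qquad p/s=(1-z)\sqrt{v^2+2\omega}.
$$
Let $G_1=U^*U$ and $G_2=\overline{UU^*}$. With $m_1(\lambda,\alpha)=m(\lambda,\alpha)$ and $m_2(\lambda,\alpha)=m(\alpha,\lambda)$,
$$
G_j(\alpha,\alpha')=t\int e^{it\lambda(\alpha-\alpha')}\overline{m_j(\lambda,\alpha)}\,m_j(\lambda,\alpha')\,d\lambda .
$$
Let $\delta_0$ be the Dirac mass, and let $\mu_j\in\delta_0+L^2$ solve $(1+\sigma G_j)\mu_j=\delta_0$. In these variables $u(\cdot,t)$ becomes $t^{-1/2}U\delta_0$. So (4.7), and Lemma A.3 in the space variable, give
$$
\Phi=\sqrt{v/t}\,(U\mu_1)(0),\qquad\int_{vt}^\infty|\phi|^2dp=t^{-1}(G_1\mu_1)(0). \tag{B.1}
$$

### B.1 The Wiener–Hopf model

Let $W_j$ be obtained from $G_j$ by replacing its amplitude with $|m_j(\lambda,0)|^2$. Put
$$
\rho_j(\lambda)=\frac1{2\pi}\ln\big(1+2\pi\sigma|m_j(\lambda,0)|^2\big),
$$
extended by zero. By (A.3), uniformly in $\lambda$,
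$$
\rho_1=\nu\big(\sqrt{v^2+2\lambda}\big)+O(t^{-1/2}),\qquad\rho_2=\nu(v(1-\lambda))+O(t^{-1/2}).
$$
By (A.1), for large $t$ the functions $\langle\lambda\rangle\rho_j$ are bounded in $H^1(0,\infty)$.

The solution of $(1+\sigma W_j)\mu_j^0=\delta_0$ on $[0,\infty)$ is given by
$$
M_j(\lambda):=\int e^{-it\lambda\alpha}\mu_j^0(d\alpha)=\exp\Big(-i\int_0^\infty\frac{\rho_j(\lambda')\,d\lambda'}{\lambda'-\lambda+i0}\Big).
$$
Indeed, $M_j$ extends analytically downwards, $e^{2\pi\rho_j}M_j$ extends upwards, and both tend to $1$.

Write $\mu_j^0=\delta_0+tq_j(t\alpha)$. Then $q_j(0)=-\int\rho_j$. The functions $\rho_j$ are bounded in $H^{2/5}(\mathbb R)$, and the exponent above has bounded real part. So $M_j-1$ is bounded in $H^{2/5}$, that is,
$$
\|\langle\cdot\rangle^{2/5}q_j\|_2\lesssim1. \tag{B.2}
$$
Integrating by parts in the exponent gives, boundedly for real $\zeta\neq0$,
$$
t^{i\nu/2}M_j(\zeta/\sqrt t)\to(-\zeta+i0)^{i\nu}e^{i\chi_j}, \tag{B.3}
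$$
where
$$
\chi_1=\int_v^\infty\ln\frac{\eta^2-v^2}2\,\nu'(\eta)d\eta,\qquad\chi_2=-\int_0^v\ln\frac{v-\eta}v\,\nu'(\eta)d\eta .
$$

### B.2 The error and the mass

For $\alpha'\le\frac12$, (A.1) shows that the amplitudes of $G_j$ and $W_j$ differ by $O(\min(1,\alpha+\alpha'))$ in $W^{1,1}(d\lambda)$. One integration by parts gives
$$
|G_j-W_j|(\alpha,\alpha')\lesssim\frac{t\min(1,\alpha+\alpha')}{\langle t(\alpha-\alpha')\rangle}\lesssim\frac1{\langle\alpha\rangle}+\frac{t\alpha'\,\mathbf 1_{\alpha<1}}{\langle t(\alpha-\alpha')\rangle}. \tag{B.4}
$$
Let $\mu_j^1=\mathbf 1_{[0,1/2]}\mu_j^0$. By (B.2), the total variation of $\mu_j^1$ and the norms $\|\alpha\mu_j^1\|_2$ and $\|\mu_j^0-\mu_j^1\|_2$ are all $O(t^{1/10})$. Then (B.4) and Young's inequality give $\|(1+\sigma G_j)\mu_j^1-\delta_0\|_2\lesssim t^{1/10}\ln t$. Since $1+\sigma G_j\geq c$,
$$
\|\mu_j-\mu_j^1\|_2+\|\mu_j-\mu_j^0\|_2\lesssim t^{1/8}. \tag{B.5}
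$$

The rows $G_1(0,\cdot)$ and $W_1(0,\cdot)$ have $L^2$ norm $O(\sqrt t)$, and they differ by $O(1)$ on $[0,\frac12]$. Hence
$$
t^{-1}(G_1\mu_1)(0)=t^{-1}(W_1\mu_1^0)(0)+o(1)=-\sigma q_1(0)+o(1)\to\sigma\int_v^\infty\eta\nu(\eta)\,d\eta .
$$
By (B.1), this is the first claim.

### B.3 The phase

Assume $r(v)\ne0$, and let $m_0=\lim m(0,0)=(2\pi iv)^{-1/2}r(v)\delta(v)$. Let $U_1$ be $U$ with $m$ replaced by $\partial_\omega m$. It is bounded by Lemma A.2. Integration by parts in $\omega$ gives
$$
it(z-z')G_1(z,z')=-\overline{U(0,z)}\,U(0,z')-(U_1^*U+U^*U_1)(z,z').
$$
Apply this commutator identity to $\mu_1$ and invert $1+\sigma G_1$. We have $z\delta_0=0$ and $\|U\mu_1\|_2+\|U_1\mu_1\|_2\lesssim\sqrt t$. Therefore
$$
itz\mu_1=\sigma\,(U\mu_1)(0)\,U^*\bar\mu_2+O_{L^2}(\sqrt t). \tag{B.6}
$$

Choose a real $f\in C_c^\infty(0,\infty)$ with $I=\int f(\zeta)\zeta^{-i\nu}d\zeta\ne0$. We test (B.6) against $f_t(z)=f(\sqrt tz)$, whose norm is $O(t^{-1/4})$. The remainder contributes $O(t^{1/4})$.

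On $(0,\infty)$, the inverse Fourier transform of $(-\lambda+i0)^{i\nu}$ is $e^{-\pi\nu/2}\zeta^{-1-i\nu}/\Gamma(-i\nu)$. So (B.3) and (B.5) give
$$
\int itz\mu_1f_t\,dz=i\,t^{1/2-i\nu/2}\Big(\frac{e^{i\chi_1-\pi\nu/2}I}{\Gamma(-i\nu)}+o(1)\Big).
$$
For the right side, two integrations by parts give
$$
Uf_t(\omega)=m(0,0)\hat f(\sqrt t\omega)+O\big(t^{-1/2}\langle\sqrt t\omega\rangle^{-1}\big).
$$
The remainder pairs with $\mu_2$ to $O(t^{-1/4})$, because $\|\mu_2-\delta_0\|_2\lesssim\sqrt t$. Again by (B.3) and (B.5),
$$
\int(U^*\bar\mu_2)f_t\,dz=\overline{\int(Uf_t)\,\mu_2}=t^{i\nu/2}\big(\bar m_0e^{-\pi\nu-i\chi_2}I+o(1)\big).
$$
Dividing, and using (B.1) and $\Gamma(1-i\nu)=-i\nu\Gamma(-i\nu)$, we obtain
$$
t^{i\nu}\Phi\to\frac{\sqrt v\,\sigma\nu\,e^{\pi\nu/2+i(\chi_1+\chi_2)}}{\Gamma(1-i\nu)\,\bar m_0}.
$$
Here $\sigma\nu>0$, $2\pi\sigma|m_0|^2=e^{2\pi\nu}-1$ and $|\Gamma(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$. So the limit has modulus $\sqrt{v|\nu|}$. Since $\arg\delta(v)=\int_0^\infty\ln|\eta-v|\,\nu'(\eta)d\eta$,
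$$
\chi_1+\chi_2+\arg\delta(v)=\nu\ln(2v)+\int_v^\infty\ln\big((\eta-v)^2(\eta+v)\big)\nu'(\eta)\,d\eta .
$$
The limit is therefore $A(v)$. ∎
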